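\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[A variational proof of Lusin approximation in BV]{A short variational proof of Lusin approximation for functions of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Lahti and Nguyen. On an open subset of a complete doubling metric measure space with a $1$-Poincar\'e inequality, every BV function can be approximated in the BV norm by a function whose upper and lower approximate limits are semicontinuous everywhere and agree with those of the given function outside an open set of small $1$-capacity. The approximation is a uniform limit of almost minimizers of the total variation. The proof uses neither Whitney coverings nor the fine theory of BV functions. In particular, quasi-semicontinuity, from which the original proof starts, is obtained as a consequence.
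\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,d,\mu)$ be a complete metric space with a doubling measure and a $1$-Poincar\'e inequality; the terminology is explained in Section \ref{sec:prelim}. A Sobolev function on such a space can be made continuous by a modification that is small in norm and confined to a small set. For Haj\l asz--Sobolev functions this is due to Haj\l asz and Kinnunen \cite{HKi98} when $p>1$ and to Kinnunen and Tuominen \cite{KT07} when $p=1$. For Newtonian functions, with the exceptional set measured by capacity, see Kinnunen, Korte, Shanmugalingam and Tuominen \cite[Section 7]{KKST12}.

The jumps of a BV function $f$ cannot in general be enclosed in a set of small capacity, so continuity has to be replaced by a weaker property. Lahti and Shanmugalingam \cite[Theorem 1.1]{LS17} showed that the approximate limits $f^\vee$ and $f^\wedge$ are \emph{quasi-semicontinuous}: their restrictions to the complement of an open set of small $1$-capacity are upper and lower semicontinuous, respectively. Lahti \cite{La18} asked for a corresponding Lusin theorem. After related results of Quentin de Gromard \cite{Gr08} in Euclidean spaces and of Lahti \cite[Theorem 5.2]{La18} for sets of finite perimeter, the question was settled by Lahti and Nguyen \cite[Theorem 1.1]{LN25}. Our purpose is to give a simpler proof of their theorem.

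\begin{theorem}[Lahti--Nguyen]\label{thm:main}
Let $\Omega$ be an open set in a complete doubling metric measure space $(X,d,\mu)$ with a $1$-Poincar\'e inequality. Given $f\in\BV(\Omega)$ and $\varepsilon>0$, one can find $f_\varepsilon\in\BV(\Omega)$ and an open set $U_\varepsilon\subset\Omega$ for which
\begin{enumerate}
\item $\capa_1(U_\varepsilon)<\varepsilon$;
\item $\|f-f_\varepsilon\|_{\BV(\Omega)}<\varepsilon$;
\item $f_\varepsilon^\vee(x)=f^\vee(x)$ and $f_\varepsilon^\wedge(x)=f^\wedge(x)$ at every $x\in\Omega\setminus U_\varepsilon$;
\item on all of $\Omega$, the function $f_\varepsilon^\vee$ is upper semicontinuous and the function $f_\varepsilon^\wedge$ is lower semicontinuous.
\end{enumerate}
\end{theorem}

The proof in \cite{LN25} is the only earlier one known to us. It takes as input the quasi-semicontinuity theorem of \cite{LS17} and two capacity lemmas of \cite{La18}, whose proofs rest on Ambrosio's structure theory for sets of finite perimeter \cite{Am02}. It then rebuilds $f$ in the exceptional set from truncated Lipschitz approximations on Whitney balls, and examines the result at each boundary point of that set.

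We need none of these results, and there is no boundary to examine, because the exceptional set is chosen last. The idea is to replace a BV function $u$ by a function $w$ whose total variation cannot be lowered by more than
\[
\tfrac12\|D\varphi\|(\Omega)+n\|\varphi\|_{L^1(\Omega)}
\]
by any perturbation $\varphi$. (A weight is put in the second term if $\Omega\ne X$.) Ekeland's principle provides such a $w$. Since the coefficient $\frac12$ is positive, $w$ is close to $u$ in the BV norm for large $n$. Since it is less than $1$, the function $w$ satisfies a Caccioppoli inequality, and hence has property (4). A weak type estimate shows that $w-u$ is uniformly small outside a set of small capacity. We truncate the error and repeat, keeping each approximation uniformly close to the previous one. Beyond Ekeland's principle and basic measure theory, the only substantial inputs are the coarea formula and the Sobolev--Poincar\'e inequality. As (1), (3) and (4) imply the quasi-semicontinuity of $f^\vee$ and $f^\wedge$, we obtain a new proof of that result as well.

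The separate techniques are known. Sets have been regularized by penalized perimeter minimization in, for example, \cite{TG89,KLR24}, and the use of Ekeland's principle to produce quasiminimizers is classical, see \cite{GG84}. De Giorgi estimates for functions of least gradient, and the semicontinuity that follows from them, are found in \cite{HKLS15,La20}. Lemma \ref{lem:regular} adapts that argument, with levels chosen in the manner of Kilpel\"ainen and Mal\'y \cite{KM94}. Lemma \ref{lem:capacity} is known in substance: its proof combines the boxing argument of \cite{KKST08} with a shortened form of the argument for \cite[Lemma 3.5]{La18}. The final iteration follows the familiar pattern of the Tietze extension theorem. What we have not found elsewhere is the norm approximation between two obstacles in Lemma \ref{lem:approx} and its use for Theorem \ref{thm:main}. We do not treat the two corollaries in \cite{LN25}, on limits at infinity and on maximal functions, whose proofs use further features of the construction given there.

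\section{Preliminaries}\label{sec:prelim}

From now on $X$ and $\Omega$ are as in Theorem \ref{thm:main}, and $\mu$ is Borel regular. Balls are open and come with a specified center and radius, and $aB(x,r):=B(x,ar)$. We write $u_B=\fint_Bu\,d\mu$ for the mean of $u$ over $B$, and $u_+:=\max\{u,0\}$. Inequalities between measurable functions are meant almost everywhere. The implicit constant in $\lesssim$ depends only on the doubling and Poincar\'e constants.

\subsection{Upper gradients and capacity}

A Borel function $g\ge0$ is an upper gradient of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ whenever $\gamma$ is a rectifiable curve from $x$ to $y$. The minimal $1$-weak upper gradient of $u$ is denoted by $g_u$. For locally Lipschitz functions it satisfies $g_{uv}\le|u|g_v+|v|g_u$, and $g_u=0$ a.e.\ on $\{u=0\}$. The $1$-capacity of $A\subset X$ is
\[
\capa_1(A):=\inf\int_X(|u|+g_u)\,d\mu,
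\]
where $u$ ranges over the functions in the Newtonian space $N^{1,1}(X)$ that equal $1$ on $A$. It is monotone and countably subadditive. See \cite[Chapters 1 and 2]{BB11} for these facts.

\subsection{Doubling measures and Poincar\'e inequalities}

The standing assumptions are that $X$ is complete and that there are constants $C_d,C_P,\lambda\ge1$ with
\[
0<\mu(2B)\le C_d\,\mu(B)<\infty
\quad\text{and}\quad
\fint_B|u-u_B|\,d\mu\le C_P\,r\fint_{\lambda B}g\,d\mu
\]
for every ball $B$ of radius $r$, every locally integrable $u$, and every upper gradient $g$ of $u$. Then closed bounded sets are compact, and Lebesgue's differentiation theorem and the $5r$-covering lemma hold \cite[Chapter 1]{He01}.

For a ball $B$ of radius $r$, the function $\eta_B:=(1-\dist(\cdot,B)/r)_+$ is $1/r$-Lipschitz, equals $1$ on $B$, and vanishes outside $2B$. Testing the capacity with these functions gives
\begin{equation}\label{eq:capballs}
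\capa_1\Big(\bigcup_iB_i\Big)\lesssim\sum_i\frac{\mu(B_i)}{r_i}
\end{equation}
for any countable family of balls $B_i$ with radii $r_i\le10$.

For a finite Borel measure $\nu$ on $X$, put
\[
Z(\nu):=\{x\in X:\ \mu(B(x,r))\le r\,\nu(B(x,r))\text{ for some }0<r\le1\}.
\]
Applying the $5r$-covering lemma to the balls in this definition, we get countably many balls $B_i$ with radii $r_i\le5$ such that
\begin{equation}\label{eq:cover}
Z(\nu)\subset\bigcup_iB_i
\quad\text{and}\quad
\sum_i\frac{\mu(B_i)}{r_i}\le C_d^3\,\nu(X).
\end{equation}

\subsection{Functions of bounded variation}

Following Miranda \cite{Mi03}, for an open set $W$ and $u\in L^1_\loc(W)$ we let
\[
\|Du\|(W):=\inf\Big\{\liminf_{i\to\infty}\int_Wg_{u_i}\,d\mu:\ u_i\in\mathrm{Lip}_\loc(W),\ u_i\to u\text{ in }L^1_\loc(W)\Big\},
\]
and $P(E,W):=\|D\chi_E\|(W)$. We abbreviate
\[
V(u):=\|Du\|(\Omega).
\]
The space $\BV(\Omega)$ is given by the norm $\|u\|_{\BV(\Omega)}:=\|u\|_{L^1(\Omega)}+V(u)$. If $V(u)<\infty$, then $\|Du\|$ extends to a finite Borel measure on $\Omega$ \cite[Theorem 3.4]{Mi03}.

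It follows from the definition that $V$ is a seminorm, that it is lower semicontinuous under convergence in $L^1_\loc(\Omega)$, and that $V(\Phi\circ u)\le V(u)$ for every $1$-Lipschitz $\Phi\colon\R\to\R$. Moreover, if $B$ has radius $r$ and $2B\Subset\Omega$, then
\begin{equation}\label{eq:cutoff}
V(\eta_Bu)+V((1-\eta_B)u)\le V(u)+\frac2r\int_{2B}|u|\,d\mu.
\end{equation}
To see this, integrate $g_{\eta_Bu_i}+g_{(1-\eta_B)u_i}\le g_{u_i}+\frac2r|u_i|\chi_{2B}$ for a sequence $u_i$ as in the definition, and let $i\to\infty$.

The coarea formula \cite[Proposition 4.2]{Mi03} states that, for $u\in L^1_\loc(\Omega)$,
\begin{equation}\label{eq:coarea}
V(u)=\int_{-\infty}^\infty P(\{u>s\},\Omega)\,ds.
\end{equation}
The Sobolev--Poincar\'e inequality states that there are $\kappa>1$ and $\tau\ge2$, depending only on $C_d$ and $\lambda$, such that
\begin{equation}\label{eq:SP}
\Big(\fint_B|u-u_B|^\kappa\,d\mu\Big)^{1/\kappa}\lesssim r\,\frac{\|Du\|(\tau B)}{\mu(B)}
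\end{equation}
whenever $u\in L^1_\loc(\Omega)$ and $B$ is a ball of radius $r$ with $\tau B\subset\Omega$. For Lipschitz functions, with $\int_{5\lambda B}g_u\,d\mu$ in the numerator, this is \cite[Theorem 5.1]{HK00}. The version above follows with $\tau=6\lambda$ by approximation and Fatou's lemma.

A set $E$ has density $\theta$ at $x$ if $\mu(E\cap B(x,r))/\mu(B(x,r))\to\theta$ as $r\to0$. The approximate limits of $u$ at $x\in\Omega$ are
\[
u^\vee(x):=\inf\{t\in\R:\ \{u>t\}\text{ has density }0\text{ at }x\},
\qquad u^\wedge:=-(-u)^\vee.
\]

\subsection{Ekeland's variational principle}

We use the principle in the following form.

\begin{proposition}\label{prop:ekeland}
Let $(K,D)$ be a complete metric space, let $F\colon K\to[0,\infty)$ be lower semicontinuous, and let $u\in K$. Then some $w\in K$ satisfies
\[
F(w)+D(w,u)\le F(u)
\quad\text{and}\quad
F(w)\le F(w')+D(w',w)\ \text{ for all }w'\in K.
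\]
\end{proposition}

This is \cite[Theorem 1.1]{Ek74} applied on the closed set $\{F+D(\cdot,u)\le F(u)\}$. For $w'$ outside that set, the second inequality follows from the first and the triangle inequality.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\rho(x):=\min\{1,\dist(x,X\setminus\Omega)\}$, with $\rho\equiv1$ if $\Omega=X$, and define
\[
N(u):=V(u)+\int_\Omega\frac{|u|}{\rho}\,d\mu\ \ge\ \|u\|_{\BV(\Omega)}.
\]
For a measurable function $u$ on $\Omega$ and $x\in\Omega$, put
\[
u^*(x):=\lim_{r\to0}\,\esssup_{B(x,r)}u,
\qquad
u_*(x):=\lim_{r\to0}\,\essinf_{B(x,r)}u.
\]
The function $u^*$ is always upper semicontinuous, $u_*$ is always lower semicontinuous, and $u_*\le u^\wedge\le u^\vee\le u^*$ at every point. Let $\cR$ be the class of all $u\in L^\infty_\loc(\Omega)$ such that
\[
u^\vee(x)=u^*(x)\quad\text{and}\quad u^\wedge(x)=u_*(x)\qquad\text{for every }x\in\Omega.
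\]
Every function in $\cR$ has property (4). If $u$ is changed by at most $c$ almost everywhere, then each of $u^\vee,u^\wedge,u^*,u_*$ changes by at most $c$ at every point. Hence $\cR$ is closed under uniform limits.

The first two lemmas show that a BV function lying within $\delta$ of some $v\in\cR$ can be approximated in norm by members of $\cR$ that also lie within $\delta$ of $v$. We allow $\delta=\infty$, in which case there is no constraint.

\begin{lemma}\label{lem:approx}
Let $v\in\cR$, $0<\delta\le\infty$ and $\sigma>0$, and let $u\in\BV(\Omega)$ satisfy $|u-v|\le\delta$. Then there are $w\in\BV(\Omega)$ and $n\in\N$ such that $|w-v|\le\delta$, $N(w-u)<\sigma$, and
\begin{equation}\label{eq:min}
V(w)\le V(w-\varphi)+\frac12V(\varphi)+n\int_\Omega\frac{|\varphi|}{\rho}\,d\mu
\end{equation}
for all $\varphi$ with $N(\varphi)<\infty$ and $|w-\varphi-v|\le\delta$.
\end{lemma}

\begin{proof}
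Equip $K:=\{w\in\BV(\Omega):\ N(w-u)<\infty,\ |w-v|\le\delta\}$ with the metric
\[
D_n(w,w'):=\frac12V(w-w')+n\int_\Omega\frac{|w-w'|}{\rho}\,d\mu.
\]
This metric is complete, because $L^1(\Omega,\rho^{-1}\mu)$ is complete and $V$ is lower semicontinuous. Proposition \ref{prop:ekeland} with $F=V$ gives $w_n\in K$ that satisfies \eqref{eq:min} and
\[
V(w_n)+\frac12V(w_n-u)+n\int_\Omega\frac{|w_n-u|}{\rho}\,d\mu\le V(u).
\]
The integral is thus at most $V(u)/n$. In particular $w_n\to u$ in $L^1(\Omega)$, and so $\liminf_nV(w_n)\ge V(u)$. The same inequality now forces $V(w_n-u)\to0$. Therefore $N(w_n-u)\to0$, and we take $w:=w_n$ with $n$ large.
\end{proof}

\begin{lemma}\label{lem:regular}
The function $w$ of Lemma \ref{lem:approx} belongs to $\cR$.
\end{lemma}

\begin{proof}
Fix $x\in\Omega$. The constraint and \eqref{eq:min} are unchanged when $(v,w)$ is replaced by $(-v,-w)$. It is therefore enough to show that $w$ is essentially bounded above near $x$ and that $w^*(x)\le w^\vee(x)$.

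Let $t$ be any real number with $t>v^*(x)-\delta$. Choose $R>0$ so small that $B(x,R)\Subset\Omega$ and
\[
v-\delta\le t\quad\text{and}\quad n/\rho\le1/R\qquad\text{in }B(x,R).
\]

\emph{Step 1: a reverse H\"older inequality.}
Let $s\ge t$, and let $B$ be a ball of radius $r\le R$ with $\tau B\subset B(x,R)$. Write $z:=(w-s)_+$ and $\eta:=\eta_B$. The function
\[
w-\eta z=\min\{w,s\}+(1-\eta)z
\]
equals $w$ outside $2B$. In $2B$ it lies between $\min\{w,s\}\ge v-\delta$ and $w\le v+\delta$. So we may take $\varphi=\eta z$ in \eqref{eq:min}. By \eqref{eq:coarea} we have $V(w)=V(\min\{w,s\})+V(z)$, and after cancelling $V(\min\{w,s\})$ we obtain
\[
V(z)\le V((1-\eta)z)+\frac12V(\eta z)+\frac1r\int_{2B}z\,d\mu.
\]
Adding \eqref{eq:cutoff} for the function $z$ gives $\frac12V(\eta z)\le\frac3r\int_{2B}z\,d\mu$. Now apply \eqref{eq:SP} to $\eta z$, which equals $z$ in $B$. Since $z_B\le C_d\,z_{2B}$, we get a constant $A$, depending only on the space, such that
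\begin{equation}\label{eq:RH}
\Big(\fint_B(w-s)_+^\kappa\,d\mu\Big)^{1/\kappa}\le A\fint_{2B}(w-s)_+\,d\mu.
\end{equation}

\emph{Step 2: a bound for the supremum.}
Define $M$ by $M^{\kappa-1}=2A^\kappa$. Let $0<r\le R/(2\tau)$, let $y\in B(x,r)$ be a Lebesgue point of $w$, and put $B_k:=B(y,2^{-k}r)$. Starting from $t_0:=t$, set
\[
a_k:=\fint_{B_k}(w-t_k)_+\,d\mu,\qquad t_{k+1}:=t_k+Ma_k.
\]
If $a_k>0$, then $(w-t_{k+1})_+\le(Ma_k)^{1-\kappa}(w-t_k)_+^\kappa$, and \eqref{eq:RH} with $B=B_{k+1}$ and $s=t_k$ yields
\[
a_{k+1}\le(Ma_k)^{1-\kappa}(Aa_k)^\kappa=a_k/2.
\]
If $a_k=0$, then $a_{k+1}=0$ as well. Hence $a_k\to0$ and $t_k\le t+2Ma_0$. Since $w_{B_k}\le t_k+a_k$, it follows that $w(y)\le t+2Ma_0$. As $B_0\subset B(x,2r)\subset4B_0$, we have shown that
\begin{equation}\label{eq:sup}
\esssup_{B(x,r)}w\le t+2MC_d^2\fint_{B(x,2r)}(w-t)_+\,d\mu
\end{equation}
for every real $t>v^*(x)-\delta$ and all sufficiently small $r$. Such numbers $t$ exist, so $w$ is essentially bounded above near $x$.

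\emph{Step 3: conclusion.}
Let $t>w^\vee(x)$. Since $v\in\cR$ and $v-\delta\le w$, we have
\[
v^*(x)-\delta=v^\vee(x)-\delta\le w^\vee(x)<t,
\]
so \eqref{eq:sup} applies. The function $(w-t)_+$ is essentially bounded near $x$ and vanishes outside a set of density $0$ at $x$. Thus the mean in \eqref{eq:sup} tends to $0$ with $r$, and $w^*(x)\le t$. It follows that $w^*(x)\le w^\vee(x)$.
\end{proof}

The exceptional set will come from the following weak type estimate.

\begin{lemma}\label{lem:capacity}
Let $N(h)<\infty$ and $t>0$. Then there is an open set $W\subset\Omega$ with $\capa_1(W)\lesssim N(h)/t$ such that $\{|h|>t\}$ has density $0$ at every point of $\Omega\setminus W$.
\end{lemma}

\begin{proof}
By \eqref{eq:coarea} for $|h|$ and Cavalieri's principle, there is $s\in(0,t)$ such that, with $E:=\{|h|>s\}$, the measure
\[
\nu:=P(E,\cdot)+\rho^{-1}\chi_E\,\mu
\]
satisfies $\nu(\Omega)\le N(h)/t$. We extend $\nu$ by zero to $X$. Note that $E\supset\{|h|>t\}$.

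\emph{Step 1: covering almost all of $E$.}
Suppose that $E$ has density $1$ at $x\in\Omega$. Let $B=B(x,r)$ be the first of the balls $B(x,2^{-j}\rho(x)/\tau)$, $j=0,1,\dots$, for which
\[
\theta:=\frac{\mu(E\cap B)}{\mu(B)}\ge\frac1{2C_d}.
\]
If $j=0$, then $\rho\le2\rho(x)=2\tau r$ in $B$, and so $\mu(B)\lesssim\mu(E\cap B)\lesssim r\nu(B)$. If $j\ge1$, then the condition fails for $2B$, whence $\theta<1/2$. In this case $\fint_B|\chi_E-\theta|\,d\mu=2\theta(1-\theta)\ge1/(2C_d)$, and \eqref{eq:SP} gives $\mu(B)\lesssim rP(E,\tau B)$. In both cases $\mu(\tau B)\lesssim\tau r\,\nu(\tau B)$ and $\tau r\le1$. Thus $x\in Z(C\nu)$, where $C$ depends only on the space. By \eqref{eq:cover} and Lebesgue's theorem, almost all of $E$ is covered by balls $B_i=B(x_i,r_i)$ with $r_i\le5$ and
\[
S:=\sum_i\frac{\mu(B_i)}{r_i}\lesssim\frac{N(h)}t.
\]

\emph{Step 2: enlarging the cover.}
Since this series converges, there are numbers $k_i\ge1$, tending to infinity if there are infinitely many balls, such that the measure
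\[
\nu':=\sum_i\frac{k_i}{r_i}\chi_{B_i}\,\mu
\]
has total mass at most $2S$. Put $m(r):=\inf\{k_i:\ r_i<r\}$, with $\inf\emptyset=\infty$. Then $m(r)\to\infty$ as $r\to0$. Cover $Z(\nu')$ by balls $B_j'$ as in \eqref{eq:cover}, and let
\[
W:=\Omega\cap\Big(\bigcup_i2B_i\cup\bigcup_jB_j'\Big).
\]
This set is open, and $\capa_1(W)\lesssim S$ by \eqref{eq:capballs}.

Let $x\in\Omega\setminus W$ and $0<r\le1$. If $B_i$ meets $B(x,r)$, then $2r_i\le d(x,x_i)<r_i+r$, so $r_i<r$. Using also that $x\notin Z(\nu')$, we get
\[
\mu(E\cap B(x,r))\le\sum_{i:\,r_i<r}\mu(B_i\cap B(x,r))
\le\frac{r\,\nu'(B(x,r))}{m(r)}\le\frac{\mu(B(x,r))}{m(r)}.
\]
Hence $E$ has density $0$ at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\sigma>0$. Let $\delta_0:=\infty$ and $\delta_k:=2^{-k}$ for $k\ge1$. Starting from $f_0:=f$ and $v_0:=0$, we construct $f_k\in\BV(\Omega)$ and $v_k\in\cR$ with
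\begin{equation}\label{eq:close}
|f_k-v_k|\le\delta_k.
\end{equation}
Given $f_k$ and $v_k$, Lemmas \ref{lem:approx} and \ref{lem:regular} provide $v_{k+1}\in\cR$ such that, with $h_k:=v_{k+1}-f_k$,
\begin{equation}\label{eq:step}
|v_{k+1}-v_k|\le\delta_k\quad\text{and}\quad N(h_k)<4^{-k}\sigma.
\end{equation}
Define
\[
f_{k+1}:=f_k+\sign(h_k)\,(|h_k|-\delta_{k+1})_+.
\]
Then $|f_{k+1}-v_{k+1}|=\min\{|h_k|,\delta_{k+1}\}$, so \eqref{eq:close} holds for $k+1$. The difference $f_{k+1}-f_k$ is a $1$-Lipschitz function of $h_k$ that vanishes where $|h_k|\le\delta_{k+1}$. Therefore
\begin{equation}\label{eq:norm}
N(f_{k+1}-f_k)\le N(h_k)<4^{-k}\sigma,
\end{equation}
and Lemma \ref{lem:capacity} gives an open set $W_k\subset\Omega$ with $\capa_1(W_k)\lesssim2^{-k}\sigma$ such that $\{f_{k+1}\ne f_k\}$ has density $0$ at every point of $\Omega\setminus W_k$. In particular,
\begin{equation}\label{eq:same}
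f_{k+1}^\vee(x)=f_k^\vee(x)\quad\text{and}\quad f_{k+1}^\wedge(x)=f_k^\wedge(x)
\qquad\text{for every }x\in\Omega\setminus W_k.
\end{equation}

By \eqref{eq:close} and \eqref{eq:step}, the sequences $v_k$ and $f_k$ converge uniformly, outside a null set, to one and the same function $f_\varepsilon$. Let $U_\varepsilon:=\bigcup_{k\ge0}W_k$. We check the four claims, with $\sigma$ a sufficiently small multiple of $\varepsilon$.

(1) Subadditivity gives $\capa_1(U_\varepsilon)\lesssim\sigma$.

(2) By lower semicontinuity, Fatou's lemma and \eqref{eq:norm},
\[
\|f_\varepsilon-f\|_{\BV(\Omega)}\le\liminf_{k\to\infty}N(f_k-f)\le2\sigma.
\]

(3) Let $x\in\Omega\setminus U_\varepsilon$. By \eqref{eq:same}, $f_k^\vee(x)=f^\vee(x)$ and $f_k^\wedge(x)=f^\wedge(x)$ for all $k$. These equalities pass to the uniform limit $f_\varepsilon$.

(4) As the uniform limit of the functions $v_k\in\cR$, the function $f_\varepsilon$ belongs to $\cR$.
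\end{proof}

\end{document}
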